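\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{Heat kernel of the fractional Laplacian with non-symmetric reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isotropic $\alpha$-stable process that is returned to a Lipschitz set by a measurable kernel whenever it jumps out. The kernel need not be symmetric or continuous, and the reflections may accumulate at the boundary in finite time. We prove sharp two-sided heat kernel estimates, up to the boundary and for all times, and we construct a conservative Feller realization that obeys them. Our geometric assumption is void for $\alpha\le1$ and holds for all $C^1$ sets. For wedges we show that its threshold is exact.
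\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting and results}
Let $Y$ be the isotropic $\alpha$-stable process in $\R^d$, $0<\alpha<2$, with jump intensity $\nu(x,y)=c_{d,\alpha}|x-y|^{-d-\alpha}$ and transition density $p(t,x,y)$. Let $D$ be a bounded Lipschitz open set, or the region above the graph of a Lipschitz function. Put $\delta(x)=\operatorname{dist}(x,\partial D)$ and $\kappa(x)=\int_{D^c}\nu(x,z)\,dz$.

A \emph{return kernel} is a Borel kernel $V$ on $D$ with $V(x,D)\le\kappa(x)$. When $Y$ is about to jump out of $D$ from a point $v$, we restart it according to $V(v,\cdot)/\kappa(v)$, and kill it with the remaining probability. The resulting process has the jump kernel
\[
\gamma(x,dy)=\nu(x,y)\,dy+V(x,dy),\qquad x,y\in D.
\]

Bogdan and Kunze \cite{BK} constructed the semigroup for
\begin{equation}\label{e.mu}
V(x,dy)=\int_{D^c}\nu(x,z)\mu(z,dy)\,dz,
\end{equation}
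where the probabilities $\mu(z,\cdot)$ give a fixed mass to a compact subset of $D$. They name the boundary behavior of reflected semigroups among the objectives of the subject. In \cite[Remark 6.3]{BK} they ask about general return kernels, kernels with scaling, and the Neumann problem of \cite{DRV}, where the particle returns close to the boundary and their lower bound fails. We give sharp estimates of the heat kernel in that regime.

The geometry of $D$ enters through one number. Let $\tau_D$ be the exit time of $Y$ and $S_t(x)=\Pb^x(\tau_D>t)$. The \emph{index} $\beta(D)$ is the infimum of the numbers $\beta\ge\alpha/2$ such that, for some $C$,
\begin{equation}\label{e.index}
S_s(x)\le C(t/s)^{\beta/\alpha}S_t(x),\qquad x\in D,\ 0<s\le t,
\end{equation}
where $t\le1$ if $D$ is bounded. We always have $\beta(D)<\alpha$, and $\beta(D)=\alpha/2$ for bounded $C^1$ sets; see Lemma~\ref{l.index}.

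\begin{hyp}\label{hyp}
\leavevmode
\begin{enumerate}[(i)]
\item $\beta(D)<1$.
\item Off the diagonal, $\gamma$ has a density with
\[
\gamma(x,y)\asymp\nu(x,y)\,\Psi\Big(\frac{|x-y|}{\delta(x)},\frac{|x-y|}{\delta(y)}\Big).
\]
Here $\Psi\colon[0,\infty)^2\to[1,\infty)$, $\Psi(0,0)=1$, and for some $0<\eta<\alpha-\beta(D)$,
\begin{equation}\label{e.Psi}
\Psi(a,b)\le C\Big(1\vee\frac{1+a}{1+a'}\Big)^{\eta}\Big(1\vee\frac{1+b}{1+b'}\Big)^{\eta}\Psi(a',b').
\end{equation}
\end{enumerate}
\end{hyp}

Condition (i) is automatic for $\alpha\le1$. Condition (ii) concerns only the size of $V$. It holds with $\Psi=1$ for every measurable $V\le C\nu$, and with a logarithmic $\Psi$ for the kernel of \cite{DRV}; see Example~\ref{ex.kernels}. For $r=t^{1/\alpha}$ we define
\begin{equation}\label{e.q}
q_t(x,y)=p(t,x,y)\,\Psi\Big(\frac{|x-y|}{\delta(x)+r},\frac{|x-y|}{\delta(y)+r}\Big).
\end{equation}

Our main result, Theorem~\ref{t.main}, says that the heat kernel $k$ of the reflected process satisfies
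\begin{equation}\label{e.main}
k(t,x,y)\asymp q_t(x,y)\int_Dk(t,x,z)\,dz\int_Dk(t,z,y)\,dz .
\end{equation}
This holds for all $t>0$ in the unbounded case and on finite time intervals in the bounded case. For bounded $D$, Theorem~\ref{t.ground} expresses the two factors by the right and left ground states $\varphi,\hat\varphi$, and covers all times:
\begin{equation}\label{e.ground}
k(t,x,y)\asymp e^{-\lambda_0t}\,\frac{\varphi(x)}{\av{\varphi}{x,r}}\,\frac{\hat\varphi(y)}{\av{\hat\varphi}{y,r}}\,q_{t\wedge1}(x,y),\qquad r=(t\wedge1)^{1/\alpha}.
\end{equation}
Here $\av{f}{x,r}$ is the mean of $f$ over $D\cap B(x,r)$. For scale-invariant reflections in a half-space, the two factors are explicit powers, in general with different exponents (Theorem~\ref{t.half}).

The estimates hold both for the process killed when the reflections accumulate and for its continuations. If $D$ is bounded and $V(\cdot,D)=\kappa$, we construct a conservative Feller realization on $\overline D$ (Theorem~\ref{t.feller}). Finally, Theorem~\ref{t.wedge} shows that (i) is a true obstruction. In a wedge with $\beta(D)>1$, some reflection with $V\le C\nu$ carries mass along the edge so fast that no factorization holds.

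\subsection{Earlier work}
Reflections of stable processes include the censoring of Bogdan, Burdzy and Chen \cite{BBC}, the geometric rules of Barles, Chasseigne, Georgelin and Jakobsen \cite{BCGJ}, and the random return of Dipierro, Ros-Oton and Valdinoci \cite{DRV}. Kim, Song and Vondra\v cek \cite{KSV} treat self-similar resurrection on the half-line. The Hunt process for the kernels of \cite{BK} is constructed in \cite{BK2}.

For $V=0$, \eqref{e.main} is the theorem of Bogdan, Grzywny and Ryznar \cite{BGR}, which is our main input. Chen, Kim and Song \cite{CKS} estimated the censored heat kernel. Cho, Kim, Song and Vondra\v cek \cite{CKSV0} and Cho and Song \cite{CS} proved factorizations for processes, possibly non-symmetric, obtained by killing a process whose heat kernel is already under control.

The closest results are those of Cho, Kim, Song and Vondra\v cek \cite{CKSV1,CKSV2,CKSV3} on \emph{symmetric} jump kernels that blow up at the boundary. They cover the kernel of \cite{DRV} and allow a stronger blow-up than we do. To our knowledge, no heat kernel estimates were available for general non-symmetric return kernels. In that case the Lebesgue measure need not be excessive, and $k(t,x,\cdot)$ may be unbounded even when $\gamma\asymp\nu$; see Example~\ref{ex.mirror}. The factor $\hat\varphi$ plays the role of the adjoint solution in the work of Bauman \cite{Bau} and Escauriaza \cite{Esc} on operators in non-divergence form.

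\subsection{Method and content}
The reflected semigroup dominates the Dirichlet one. Hence $k$, as a function of either space variable, is an increasing limit of Dirichlet heat potentials. Linear inequalities between such potentials therefore pass to every reflection, in both directions of time. This replaces symmetry. It controls the time spent near $\partial D$, and thus the drift of size $\delta^{1-\alpha}$ that the reflections create.

Two further devices are borrowed. We apply Dynkin's formula to bump functions as in \cite{BKK}, and we use $L^1$--$L^\infty$ iteration with tails, as in nonlocal regularity theory \cite{KW}.

Section~\ref{s.pre} collects preliminaries. Section~\ref{s.occ} contains the occupation estimates, and Section~\ref{s.hk} proves \eqref{e.main}. Ground states, the conservative realization and the counterexample follow in Sections~\ref{s.gs}, \ref{s.fel} and \ref{s.wedge}.

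\section{Preliminaries}\label{s.pre}
Let $T=\infty$ if $D$ is unbounded, and let $T$ be any finite number otherwise. Throughout, $0<t\le T$ and $r=t^{1/\alpha}$. Since $T$ is arbitrary, our estimates may also be used at fixed multiples of $t$. Constants in $\lesssim$ and $\asymp$ depend only on $d,\alpha,D,T$ and the constants in Hypothesis~\ref{hyp}.

The hypothesis is assumed everywhere except in Lemma~\ref{l.index} and Section~\ref{s.wedge}. By (i), we may increase $\eta$ and choose $\beta\ge\alpha/2$ satisfying \eqref{e.index} so that
\begin{equation}\label{e.exp}
\alpha-1<\eta<\alpha-\beta .
\end{equation}
In particular $2\eta<\alpha$ and $\eta<1$.

\subsection{The killed process}
We have $p(t,x,y)\asymp t(r+|x-y|)^{-d-\alpha}$ and $\kappa\asymp\delta^{-\alpha}$. For $x\in\overline D$, the set $D\cap B(x,r)$ contains a ball $A_r(x)$ of radius $\asymp r$ on which $\delta\gtrsim r$. Put $w_\ell=(1+\ell/\delta)^\eta$. Since $D$ is Lipschitz and $\eta<1$,
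\begin{equation}\label{e.w}
\int_{D\cap B(x,\ell)}w_\ell(z)\,dz\lesssim\ell^d,\qquad \ell>0.
\end{equation}

Let $p_D$ be the Dirichlet heat kernel and $P^D_t$ its semigroup. By \cite[Theorems 1 and 2]{BGR},
\begin{equation}\label{e.bgr}
p_D(t,x,y)\asymp S_t(x)\,p(t,x,y)\,S_t(y),
\end{equation}
with constants depending only on $d$, $\alpha$ and the relative radius of the balls $A_r$. On $A_r(x)$ we have $S_t\asymp1$. Integrating \eqref{e.bgr} over $A_r(x)$ gives $S_{2t}\gtrsim S_t$, so \eqref{e.index} holds for all $t\le T$.

For a convex cone $\Gamma$, let $\beta_\Gamma\in[\alpha/2,\alpha)$ be the exponent of Ba\~nuelos and Bogdan \cite{BB}. It satisfies $\Pb^x(\tau_\Gamma>t)\asymp t^{-\beta_\Gamma/\alpha}$ for $t\ge1$, locally uniformly in $x\in\Gamma$.

\begin{lem}\label{l.index}
\leavevmode
\begin{enumerate}[\rm(a)]
\item $\beta(D)<\alpha$.
\item For every $\eps>0$ there is $L>0$ such that $\beta(D)\le\alpha/2+\eps$ if the Lipschitz constant of $D$ is at most $L$. In particular, $\beta(D)=\alpha/2$ for bounded $C^1$ sets.
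\item If $D$ is a convex cone, then $\beta(D)=\beta_D$.
\end{enumerate}
\end{lem}
\begin{proof}
In the bounded case it suffices to consider small times.

(a) Choose a ball $B$ of radius $\asymp r$ whose double $2B$ lies in $D\cap B(x,Cr)\setminus B(x,r)$. Before time $t\wedge\tau_D$ there is at most one jump from $B(x,r)$ to $B$ after which $Y$ stays in $2B$ for time $t$. If there is one, then $\tau_D>t$. The L\'evy system formula and \eqref{e.bgr} give
\[
S_t(x)\gtrsim\frac1t\int_0^tP^D_s\one_{B(x,r)}(x)\,ds\gtrsim\frac1t\int_0^tS_s(x)\,ds .
\]
So $m(t)=\int_0^tS_s(x)\,ds$ satisfies $tm'(t)\ge c\,m(t)$. Hence $S_s\le m(s)/s\le(s/t)^cm(t)/s\lesssim(t/s)^{1-c}S_t$.

(b), (c) Suppose that $x+\Gamma$, or its part near $x$, lies in $D$. Fix a ball $B_0$ with closure in $\Gamma$. By \eqref{e.bgr},
\[
S_t(x)\ge S_{s+t}(x)\ge c_0S_s(x)\int_{B_0}S_t(x+s^{1/\alpha}z)\,dz .
\]
Taking $\Gamma=D$ and using scaling, we obtain (c).

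For (b), take $\Gamma_L=\{z_d>L|z'|\}$ with $L\le1$, so that $B_0$ and $c_0$ are universal. As $L\downarrow0$ and $R\uparrow\infty$, the probability $\Pb^z(\tau_{\Gamma_L\cap B(0,R)}>M)$ increases to its value for the half-space, which is $\asymp M^{-1/2}$ on $B_0$. Thus for each $M\ge2$ and small $L=L(M)$ we have $S_{Ms}\ge c_1M^{-1/2}S_s$, with $c_1=c_1(d,\alpha)$. Iteration gives \eqref{e.index} with $\beta/\alpha=1/2+\log(1/c_1)/\log M$.
\end{proof}

\subsection{The model kernel}
We call a function \emph{slowly varying} if its values at points within distance $Mr$ are comparable, with a constant depending on $M$. By \eqref{e.Psi}, $q_t$ is slowly varying in both variables on $\overline D$, and $q_{2t}\asymp q_t$. Moreover,
\begin{align}
p(t,x,y)\le q_t(x,y)&\lesssim p(t,x,y)\Big(1+\frac{|x-y|}r\Big)^\eta\big(w_{|x-y|}(x)\wedge w_{|x-y|}(y)\big),\label{e.q1}\\
\gamma(x,y)&\lesssim t^{-1}w_r(x)w_r(y)\,q_t(x,y)\qquad\text{if }|x-y|\ge r,\label{e.q2}\\
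\gamma(x,y)&\lesssim\ell^{-d-\alpha}w_\ell(x)w_\ell(y)\qquad\text{if }|x-y|\ge\ell.\label{e.q3}
\end{align}
Using \eqref{e.w} on dyadic annuli, we get, for $\ell>0$, $M\ge1$ and $0\le a<\alpha$,
\begin{align}
&\int_{\ell\le|z-x|\le2\ell}\gamma(x,z)\,dz\lesssim\ell^{-\alpha}w_\ell(x),\label{e.J}\\
&\int_{|z-x|>Mr}\big(q_t(x,z)+q_t(z,x)\big)\,dz\lesssim M^{\eta-\alpha},\label{e.tail}\\
&\int p(t,x,z)\Big(1+\frac{|x-z|}r\Big)^aw_{r+|x-z|}(z)\,dz\lesssim1.\label{e.I}
\end{align}
Here and below, space integrals are over $D$ unless stated otherwise.

From now on, $\psi$ denotes \emph{either the constant $1$ or the function $r^dq_t(\cdot,y)$} for a fixed $y\in\overline D$. Both are bounded and slowly varying.

\begin{lem}\label{l.conv}
For $g\ge0$, $x\in\overline D$ and $0<s\le t$,
\begin{align}
\int q_t(x,z)\psi(z)g(z)\,dz&\lesssim\psi(x)\sup_{z\in D}\av{g}{z,r},\label{e.conv}\\
\int p(s,x,z)\psi(z)\,dz&\lesssim\psi(x),\label{e.free0}\\
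\int p(s,x,z)w_r(z)\psi(z)\,dz&\lesssim(t/s)^{\eta/\alpha}\psi(x).\label{e.free}
\end{align}
\end{lem}
\begin{proof}
Since $q_t(x,\cdot)\psi$ is slowly varying, Fubini's theorem reduces \eqref{e.conv} to the case $g=1$. For $\psi=1$ it then follows from \eqref{e.q1} and \eqref{e.I}.

For the other weight, suppose first that $|z-y|\ge|x-y|/2$, and put $\Theta=(r+|z-y|)/(r+|x-y|)\ge1/2$. We have $\delta(z)\le\delta(x)+|x-y|+|z-y|$ and $\delta(x)\le\delta(z)+|x-z|$. So \eqref{e.Psi} yields
\[
q_t(z,y)\lesssim\Theta^{2\eta-d-\alpha}\big(1+|x-z|/r\big)^\eta q_t(x,y).
\]
By \eqref{e.q1} and \eqref{e.I} with $a=2\eta$, the integral of $q_t(x,z)q_t(z,y)$ over such $z$ is $\lesssim q_t(x,y)$. The remaining $z$ satisfy $|z-x|\ge|x-y|/2$, and are treated in the same way with the variables exchanged.

In \eqref{e.free0} and \eqref{e.free}, the region $|z-x|>r$ is covered by \eqref{e.conv} and \eqref{e.w}, because $p(s,x,z)\lesssim q_t(x,z)$ there. In the rest we use $\psi(z)\asymp\psi(x)$, $w_r\le(t/s)^{\eta/\alpha}w_{s^{1/\alpha}}$, and \eqref{e.I} at time $s$.
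\end{proof}

\subsection{Reflected processes}
For $F\in C^2_b(\R^d)$ and $x\in D$, let
\[
\cL F(x)=\mathrm{p.v.}\int_D\big(F(z)-F(x)\big)\gamma(x,dz).
\]
We set $\cL F=0$ on $\partial D$. All functions vanish at the cemetery state.

\begin{defn}\label{d.ref}
Let $X$ be a right-continuous strong Markov process on $E=D$ or $E=\overline D$, possibly killed, with Borel transition semigroup $K_t$. We call $X$ a \emph{reflected process} with return kernel $V$ if:
\begin{enumerate}[(R1)]
\item $X$ spends zero Lebesgue time on $\partial D$;
\item $K_t\ge P_t^D+\int_0^tP^D_sVP^D_{t-s}\,ds$ as kernels on $D$;
\item $\E^xF(X_\sigma)\le F(x)+\E^x\int_0^\sigma(\cL F)^+(X_s)\,ds$ for all nonnegative $F\in C^2_b(\R^d)$ and all bounded stopping times $\sigma$.
\end{enumerate}
\end{defn}

The \emph{minimal} process is obtained by piecing together killed copies of $Y$ as described in the Introduction. It is killed at the latest at the limit of the reflection times $T_1<T_2<\dots$. It is strong Markov \cite{INW}. By the Ikeda--Watanabe formula, its semigroup is the perturbation series of \cite{BK},
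\begin{equation}\label{e.series}
K_t=\sum_{n\ge0}K^{(n)}_t,\qquad K^{(0)}_t=P^D_t,\qquad K^{(n+1)}_t=\int_0^tP^D_sVK^{(n)}_{t-s}\,ds .
\end{equation}
This gives (R2). Dynkin's formula up to $\sigma\wedge T_n$, followed by Fatou's lemma, gives (R3). So the minimal process is a reflected process.

We record a consequence of (R3). Let $O$ be open, and suppose that $X$ starts outside $O$ and keeps a fixed positive distance from $O$ before a bounded stopping time $\sigma$. Then, for Borel $F\ge0$,
\begin{equation}\label{e.jump}
\E^x[F(X_\sigma);X_\sigma\in O]\le\E^x\int_0^\sigma\!\!\int_{O\cap D}\gamma(X_s,z)F(z)\,dz\,ds .
\end{equation}
Indeed, (R3) gives this for $F\in C^\infty_c(O)$. Both sides are finite measures in $F$, the right one by \eqref{e.J} and \eqref{e.L2} below.

\begin{example}\label{ex.kernels}
(a) Let $V$ be as in \eqref{e.mu}. Suppose that $\mu(z,\cdot)$ is carried by $B(z,C\delta(z))$ and that $\int_{D^c}\mu(z,dy)\,dz\le C\,dy$. Then $|x-y|\le(1+C)|x-z|$ in the integral, so $V\lesssim\nu$, and (ii) holds with $\Psi=1$. For bounded $D$, it suffices to assume this for $z$ near $D$, if the remaining $\mu(z,\cdot)$ have uniformly bounded densities. Mirror reflection and oblique or dilated mirror reflections are of this type.

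(b) For censoring, $V(x,\cdot)$ is a mass at $x$, and $\Psi=1$.

(c) For $\mu(z,dy)=\nu(z,y)\,dy/\int_D\nu(z,y')\,dy'$, the kernel of \cite{DRV}, condition (ii) holds with $\Psi(a,b)=\log(e+a+b)$ and every $\eta>0$, by \cite[Proposition 2.1]{AFR}. The same is true for every return kernel comparable to this one.
\end{example}

\section{Occupation times}\label{s.occ}
Let $X$ be a reflected process. A family $(m_s)_{s>0}$ of finite measures on $D$ is called \emph{supercaloric} if $m_{s+s'}\ge m_sP^D_{s'}$. By (R2) and the symmetry of $p_D$, there are two examples:
\[
m_s=K_s(x,\cdot)|_D,\qquad\text{and}\qquad m_s(dz)=K_sf(z)\,dz,
\]
where $f\ge0$ and the functions $K_sf$ are integrable. The following lemma is a form of the classical approximation of excessive measures by potentials.

\begin{lem}\label{l.pot}
If $(m_s)$ is supercaloric, then there are measures $\varsigma_n$ on $(0,\infty)\times D$ such that
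\[
m^n_s:=\int_{(0,s)\times D}\varsigma_n(ds_0,dz)\,P^D_{s-s_0}(z,\cdot)
\]
satisfies $m^n_s\le m_s$ for all $s$, and $m^n_s\uparrow m_s$ for all but countably many $s$.
\end{lem}
\begin{proof}
Let $\eps=2^{-n}$ and $m_0=0$. Let $\varsigma_n$ place the measure $m_{j\eps}-m_{(j-1)\eps}P^D_\eps\ge0$ at time $j\eps$, for $j\ge1$. Then $m_s^n=m_{j\eps}P^D_{s-j\eps}$ for $j\eps<s\le(j+1)\eps$. This increases with $n$ to a limit $m_{s-}\le m_s$. For $u>s$, the number $(m_s-m_{s-})P^D_{u-s}1$ is the left jump of the nondecreasing function $s\mapsto m_sP^D_{u-s}1$. As $P^D_{u-s}1>0$, the claim follows.
\end{proof}

\begin{prop}\label{p.occ}
Let $(m_s)$ be supercaloric.
\begin{enumerate}[\rm(a)]
\item For $0<u\le t$,
\[
\int_0^um_s(w_r\psi)\,ds\lesssim(t/u)^{\eta/\alpha}\int_0^{2u}m_s(\psi)\,ds .
\]
\item Let $0\le g\le N$ on $(0,t)\times D$, and suppose $\frac1t\int_0^t\av{g(s,\cdot)}{z,r}\,ds\le I$ for all $z\in D$. Then, for $0<\eps\le1$,
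\[
\int_0^tm_s\big(g(s,\cdot)\psi\big)\,ds\lesssim\big(\eps^{1-\beta/\alpha}N+\eps^{-(d+\beta)/\alpha}I\big)\int_0^{2t}m_s(\psi)\,ds .
\]
\item For $M\ge1$ and $y\in\overline D$,
\[
\int_0^tm_s\big(B(y,Mr)\big)\,ds\le C_M\,t\,m_{3t}\big(A_r(y)\big).
\]
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{e.bgr} and \eqref{e.index}, for $s\le u\le t$ and $z\in D$,
\begin{equation}\label{e.D}
p_D(s,z,\cdot)\lesssim(u/s)^{\beta/\alpha}S_u(z)\,p(s,z,\cdot),\qquad P^D_s\psi(z)\gtrsim S_u(z)\psi(z).
\end{equation}
For the second bound we integrate over $A_{s^{1/\alpha}}(z)$.

(a) By \eqref{e.D}, \eqref{e.free} and $\beta+\eta<\alpha$,
\[
\int_0^uP^D_s(w_r\psi)\,ds\lesssim(t/u)^{\eta/\alpha}\,uS_u\psi\lesssim(t/u)^{\eta/\alpha}\int_0^uP_s^D\psi\,ds .
\]
Integrate this against $\varsigma_n$ over $(0,u)\times D$. The left side becomes at least $\int_0^um^n_s(w_r\psi)\,ds$. The last integral becomes at most $\int_0^{2u}m_s(\psi)\,ds$. Now let $n\to\infty$.

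(b) Extend $g$ by zero and fix $s_0<t$. Estimate $\int_0^tP^D_s(g(s_0+s,\cdot)\psi)\,ds$ by \eqref{e.D} with $u=t$. For $s\le\eps t$ use $g\le N$ and \eqref{e.free0}. For $s>\eps t$ use $p(s,\cdot,\cdot)\lesssim\eps^{-d/\alpha}q_t$ and \eqref{e.conv}. The result is
\[
\big(\eps^{1-\beta/\alpha}N+\eps^{-(d+\beta)/\alpha}I\big)\,tS_t\psi,
\]
up to a constant. We conclude as in (a).

(c) For $s\le t$ we have $\int_{B(y,Mr)}p(s,z,z')\,dz'\le C_Mr^dp(t,z,y)$. Hence \eqref{e.D} and \eqref{e.bgr} give, for $s_0<t$,
\[
\int_0^tP^D_s\one_{B(y,Mr)}(z)\,ds\le C_M\,tS_t(z)\,r^dp(t,z,y)\le C_M'\,t\,P^D_{3t-s_0}\one_{A_r(y)}(z).
\]
Integrate against $\varsigma_n$ over $(0,t)\times D$ and let $n\to\infty$.
\end{proof}

The next lemma is where Hypothesis~\ref{hyp}(i) is needed, through the inequality $\eta>\alpha-1$.

\begin{lem}\label{l.gen}
Let $F\in C^2_b(\R^d)$ satisfy $|\nabla^jF|\lesssim r^{-j}\psi(x)$ on $B(x,r)$, for $j=0,1,2$ and all $x\in D$. Then $|\cL F|\lesssim t^{-1}w_r\psi$. If $\psi=1$, this holds for every $r>0$.
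\end{lem}
\begin{proof}
Fix $x$, write $\delta=\delta(x)$, and split the integral into three regions.

On $|z-x|<\delta\wedge r$, the kernel $\nu$ contributes $\lesssim t^{-1}\psi(x)$, by symmetry and Taylor's formula. The kernel $V$ has mass $\lesssim\delta^{-\alpha}$, so it contributes $\lesssim\delta^{-\alpha}(1\wedge\delta/r)\psi(x)\le t^{-1}w_r(x)\psi(x)$.

On $\delta\le|z-x|\le r$, we sum \eqref{e.J} over dyadic $\ell\in[\delta,r]$. Since $1-\alpha+\eta>0$, this gives
\[
\psi(x)\sum_\ell(\ell/r)\,\ell^{-\alpha}(\ell/\delta)^\eta\lesssim t^{-1}w_r(x)\psi(x).
\]

On $|z-x|>r$ we use \eqref{e.q2}, \eqref{e.conv} and \eqref{e.w}. When $\psi=1$ we may use \eqref{e.J} instead, which holds at all scales.
\end{proof}

Define
\[
h_t(x)=\frac1t\int_0^tK_s1(x)\,ds,\qquad \sigma_\ell=\inf\{s:X_s\in E,\ |X_s-X_0|>\ell\}.
\]
Since $K_s1$ decreases in $s$, we have $K_t1\le h_t\le1$ and $h_{2t}\asymp h_t$.

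\begin{prop}\label{p.lyap}
For $x\in E$, stopping times $\sigma\le t$, and $\ell\ge r$,
\begin{align}
\E^x\psi(X_\sigma)&\lesssim\psi(x),\label{e.L1}\\
\int_0^tK_s(w_r\psi)\,ds&\lesssim t\,h_t\psi,\label{e.L2}\\
K_s\psi&\lesssim h_t\psi\qquad\text{for }t\le s\le20t,\label{e.L3}\\
\Pb^x(\sigma_\ell\le t)&\lesssim(r/\ell)^{\alpha-\eta}h_t(x).\label{e.L4}
\end{align}
\end{prop}
\begin{proof}
Let $\chi$ be smooth with $\one_{B(0,1)}\le\chi\le\one_{B(0,2)}$. Fix $x$ and put
\[
F(z)=\Big(1-\chi\Big(\frac{z-x}r\Big)\Big)\,r^{-d}\int_D\chi\Big(\frac{z-z'}r\Big)\psi(z')\,dz'.
\]
Then $F(x)=0$, $\psi\lesssim\psi(x)+F$ on $\overline D$, and Lemma~\ref{l.gen} applies to $F$. By (R3), for bounded stopping times $\sigma$,
\begin{equation}\label{e.dyn}
\E^x\psi(X_\sigma)\lesssim\psi(x)\Pb^x(X_\sigma\in E)+t^{-1}\E^x\int_0^\sigma(w_r\psi)(X_s)\,ds .
\end{equation}

Let $R_\lambda$ be the resolvent of $X$, with $\lambda\ge1/t$. Take $u=1/\lambda$ in Proposition~\ref{p.occ}(a), apply $e^{-j}K_{ju}$, and sum over $j\ge0$. This gives
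\[
R_\lambda(w_r\psi)\lesssim(\lambda t)^{\eta/\alpha}R_\lambda\psi .
\]
The Laplace transform of \eqref{e.dyn} with $\sigma=s$ therefore yields
\[
R_\lambda\psi(x)\le C\psi(x)R_\lambda1(x)+C(\lambda t)^{\eta/\alpha-1}R_\lambda\psi(x).
\]
Since $\psi$ is bounded, the last term can be absorbed when $\lambda t$ is a large constant. Hence $R_\lambda(w_r\psi)\lesssim\psi R_\lambda1\lesssim th_t\psi$, which proves \eqref{e.L2}.

Now \eqref{e.dyn} gives \eqref{e.L1} and $K_t\psi\lesssim h_t\psi$. Iterating \eqref{e.L1}, we get \eqref{e.L3}.

Finally, apply (R3) to $F=1-\chi(2(\cdot-x)/\ell)$ at time $\sigma_\ell\wedge t$. By Lemma~\ref{l.gen}, $|\cL F|\lesssim\ell^{-\alpha}w_\ell\le\ell^{-\alpha}(\ell/r)^\eta w_r$. So \eqref{e.L4} follows from \eqref{e.L2} with $\psi=1$.
\end{proof}

\section{The heat kernel with reflections}\label{s.hk}
We use twice the following iteration lemma \cite[Lemma 6.1]{Giu}. If $Z\ge0$ is bounded on $[a,b]$ and
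\[
Z(s')\le\tfrac12Z(s)+A(s'-s)^{-M}\qquad\text{for }a\le s<s'\le b,
\]
then $Z(b)\le C_MA(b-a)^{-M}$.

\begin{lem}\label{l.sup}
If $0\le f\le C_f\psi$ for some constant $C_f$, then
\[
\sup_E\frac{K_tf}\psi\lesssim I:=\sup_{z\in D}\frac1t\int_0^t\Big\langle\frac{K_sf}\psi\Big\rangle_{z,r}\,ds .
\]
\end{lem}
\begin{proof}
Let $Z(s)$ be the supremum of $K_uf/\psi$ over $E$ and $u\in[s,t]$. It is finite by \eqref{e.L1}. Let $t/2\le s<s'\le u\le t$ and $\Delta=s'-s$. Then
\[
K_uf(x)=\frac1\Delta\int_0^\Delta K_{u'}(K_{u-u'}f)(x)\,du'.
\]
Apply Proposition~\ref{p.occ}(b) to $m_{u'}=K_{u'}(x,\cdot)$ and $g(u',\cdot)=\one_{\{u'<\Delta\}}K_{u-u'}f/\psi$. By (R1) and \eqref{e.L1},
\[
Z(s')\le C\frac t\Delta\Big(\eps^{1-\beta/\alpha}Z(s)+\eps^{-(d+\beta)/\alpha}I\Big).
\]
Choose $\eps$ so that the coefficient of $Z(s)$ is $1/2$. Then $Z(s')\le\frac12Z(s)+C(t/\Delta)^MI$ for some $M$, and the iteration lemma applies.
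\end{proof}

The counterpart of $h_t$ in the second variable is the measure
\[
\hat H_t(f)=\frac1t\int_0^t\!\!\int_DK_sf(z)\,dz\,ds .
\]
It is locally finite, by \eqref{e.L1} with the integrable weight $\psi=r^dq_t(\cdot,y)$. By (R1) and Proposition~\ref{p.occ}(b) with $I=0$, it vanishes on Lebesgue null sets. We denote its density by $\hat h_t$.

\begin{lem}\label{l.far}
Let $y\in\overline D$, and let $f\ge0$ be bounded and vanish outside $B(y,r)$. Put $v=\int_0^tK_sf\,ds$ and $\Lambda=2t\hat H_{2t}(f)$. Then
\[
v(x)\lesssim\Lambda\,q_t(x,y)\qquad\text{for }x\in E,\ |x-y|\ge3r .
\]
\end{lem}
\begin{proof}
We begin with three observations. First, Proposition~\ref{p.occ}(a) for $m_s=K_sf(z)\,dz$ and $\psi=1$ gives
\begin{equation}\label{e.wv}
\int w_rv\,dz\lesssim\Lambda .
\end{equation}
Second, $\int K_sv\,dz\le\Lambda$ for $s\le t$. So Lemma~\ref{l.sup}, at time $s$ and with $\psi=1$, gives
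\begin{equation}\label{e.Kv}
K_sv\lesssim s^{-d/\alpha}\Lambda,\qquad s\le t.
\end{equation}
Third, if $X$ does not enter $B(y,r)$ before a bounded stopping time $\sigma$, then $v(x)\le\E^xv(X_\sigma)$, by the strong Markov property.

\emph{Step 1: a bound outside $B(y,2r)$.} Let $Z(\rho)=\sup\{v(x):|x-y|\ge\rho\}$. Take $r\le\rho<\rho'\le2r$ and $|x-y|\ge\rho'$. Put $\ell=(\rho'-\rho)/2$ and $s=(\eps\ell)^\alpha$, with $\eps<1$. Stopping at $\sigma_\ell\wedge s$, we get
\[
v(x)\le K_sv(x)+Z(\rho)\,\Pb^x(\sigma_\ell\le s)+\E^x\big[v(X_{\sigma_\ell\wedge s});X_{\sigma_\ell\wedge s}\in B(y,\rho)\big].
\]
By \eqref{e.L4}, we can fix $\eps$ so that the probability is at most $1/2$. The first term is then $\lesssim\ell^{-d}\Lambda$, by \eqref{e.Kv}. By \eqref{e.jump}, \eqref{e.q3}, \eqref{e.L2} and \eqref{e.wv}, the last term is
\[
\lesssim\ell^{-d-\alpha}\int w_\ell v\,dz\int_0^{\ell^\alpha}K_uw_\ell(x)\,du\lesssim\ell^{-d}\Lambda .
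\]
Thus $Z(\rho')\le\frac12Z(\rho)+C(\rho'-\rho)^{-d}\Lambda$. The iteration lemma gives $Z(2r)\lesssim r^{-d}\Lambda$.

\emph{Step 2: decay.} Let $\psi=r^dq_t(\cdot,y)$, and let $\sigma$ be the entrance time into $B(y,3r)$. We have $v(x)\le\E^x[v(X_\sigma);\sigma\le t]$.

If $X_\sigma\notin B(y,2r)$, then $v(X_\sigma)\lesssim r^{-d}\Lambda\psi(X_\sigma)$, by Step 1. By \eqref{e.L1}, this event contributes $\lesssim r^{-d}\Lambda\psi(x)$. By \eqref{e.jump}, \eqref{e.q2}, \eqref{e.wv} and \eqref{e.L2}, the event $X_\sigma\in B(y,2r)$ contributes
\[
\lesssim t^{-1}r^{-d}\int w_rv\,dz\int_0^tK_s(w_r\psi)(x)\,ds\lesssim r^{-d}\Lambda\psi(x).\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{thm}\label{t.main}
Assume Hypothesis~\ref{hyp}, and let $X$ be a reflected process. Then $K_t(x,\cdot)$ has a density $k(t,x,\cdot)$, and for $0<t\le T$, all $x\in E$ and almost all $y\in D$,
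\begin{equation}\label{e.fact}
k(t,x,y)\asymp h_t(x)\,\hat h_t(y)\,q_t(x,y).
\end{equation}
Moreover, $\av{h_t}{x,r}\asymp\av{\hat h_t}{x,r}\asymp1$, and
\[
h_t(x)\asymp\int k(t,x,z)\,dz,\qquad\hat h_t(y)\asymp\int k(t,z,y)\,dz .
\]
\end{thm}
\begin{proof}
Let $y,f,v,\Lambda$ be as in Lemma~\ref{l.far}, and let $\psi=r^dq_t(\cdot,y)$.

\emph{Step 1: the upper bound.} We have $\av{v/\psi}{z,r}\lesssim r^{-d}\Lambda$ for all $z\in D$. For $|z-y|\ge4r$ this is Lemma~\ref{l.far}, and otherwise it follows from $\int v\le\Lambda$. Lemma~\ref{l.sup} gives $K_tf\lesssim\hat H_{2t}(f)\,q_t(\cdot,y)$. Then, by \eqref{e.L3},
\begin{equation}\label{e.up}
K_sf(x)\lesssim h_t(x)\,\hat H_{2t}(f)\,q_t(x,y),\qquad2t\le s\le20t .
\end{equation}
Integrating over $x$ and $s$, we get $\hat H_{20t}(f)\lesssim\hat H_{2t}(f)$. By a covering argument, this is an inequality of measures. Since $t\hat H_t$ increases with $t$, it follows that $\hat H_{t'}\asymp\hat H_t$ whenever $t'\asymp t$.

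\emph{Step 2: reaching the interior.} By \eqref{e.L4}, for a large constant $M$,
\[
\int_0^tK_s\big(x,B(x,Mr)\big)\,ds\ge\tfrac12\,t\,h_t(x).
\]
Proposition~\ref{p.occ}(c) therefore gives
\begin{equation}\label{e.lo1}
K_{3t}\big(x,A_r(x)\big)\gtrsim h_t(x).
\end{equation}

By Step 1, $\Lambda\lesssim t\hat H_t(f)=\int v$. So Lemma~\ref{l.far} and \eqref{e.tail} give $\int_{B(y,Mr)}v\ge\frac12t\hat H_t(f)$ for a large constant $M$. Proposition~\ref{p.occ}(c), now for $m_s=K_sf(z)\,dz$, yields
\begin{equation}\label{e.lo2}
\int_{A_r(y)}K_{3t}f(z)\,dz\gtrsim\hat H_t(f).
\end{equation}

\emph{Step 3: the lower bound.} We claim that
\begin{equation}\label{e.lo3}
K_t(z,dz')\gtrsim q_t(x,y)\,dz'\qquad\text{for }z\in A_r(x),\ z'\in A_r(y).
\end{equation}
If $|x-y|\le4r$, this follows from $K_t\ge P_t^D$ and \eqref{e.bgr}. Otherwise $t\gamma\asymp q_t(x,y)$ on $A_r(x)\times A_r(y)$. Restrict the integral in (R2) to $s\in[t/3,2t/3]$ and use \eqref{e.bgr}. The two terms of (R2) then have densities at least a constant times
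\[
t\,r^{-2d}\int_{A_r(x)}\int_{A_r(y)}\nu(u,u')\,du'\,du\quad\text{and}\quad t\,r^{-2d}\int_{A_r(x)}V\big(u,A_r(y)\big)\,du .
\]
Their sum is $\asymp q_t(x,y)$, which proves the claim.

Combining \eqref{e.lo1}, \eqref{e.lo3} and \eqref{e.lo2}, we get $K_{7t}f(x)\gtrsim h_t(x)\hat H_t(f)q_t(x,y)$. This matches \eqref{e.up}. Since $y$ and $f$ are arbitrary and $q_t$ is slowly varying, \eqref{e.fact} follows at time $7t$. The three factors at times $t$ and $7t$ are comparable.

\emph{Step 4: normalization.} From $K_s\ge P_s^D$ we get $h_t,\hat h_t\gtrsim1$ on $A_r(x)$. Also $h_t\le1$. For $z\in A_r(x)$, \eqref{e.fact} gives $1\ge K_t(z,B(x,r))\gtrsim\av{\hat h_t}{x,r}$. So both averages are $\asymp1$. The last assertion follows by integrating \eqref{e.fact} in either variable.
\end{proof}

In particular, a boundary Harnack inequality holds for the semigroup: for every $f\ge0$ and $|x-x'|\le t^{1/\alpha}$,
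\begin{equation}\label{e.bhi}
\frac{K_tf(x)}{K_t1(x)}\asymp\frac{K_tf(x')}{K_t1(x')}.
\end{equation}

\section{Ground states and boundary exponents}\label{s.gs}
The factors $h_t$ and $\hat h_t$ can be read off from any invariant function and any invariant density.

\begin{lem}\label{l.inv}
If $0<\varphi<\infty$ and $K_t\varphi\asymp\varphi$, then $h_t(x)\asymp\varphi(x)/\av{\varphi}{x,r}$. If $0<\hat\varphi<\infty$ and $\int\hat\varphi(x)k(t,x,\cdot)\,dx\asymp\hat\varphi$ almost everywhere, then $\hat h_t(y)\asymp\hat\varphi(y)/\av{\hat\varphi}{y,r}$ almost everywhere.
\end{lem}
\begin{proof}
By \eqref{e.fact}, $\varphi\asymp h_tJ$, where $J=\int q_t(\cdot,y)\hat h_t(y)\varphi(y)\,dy$ is slowly varying. Averaging over $B(x,r)$ gives $\av{\varphi}{x,r}\asymp J(x)$. The second claim is proved in the same way.
\end{proof}

\subsection{Bounded sets}
\begin{thm}\label{t.ground}
Let $D$ be bounded, and let $X$ be a reflected process. There are $\lambda_0\ge0$ and positive functions $\varphi$, $\hat\varphi$, with $\varphi$ bounded and $\int\varphi\hat\varphi=1$, such that
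\[
K_t\varphi=e^{-\lambda_0t}\varphi,\qquad\int\hat\varphi(x)k(t,x,\cdot)\,dx=e^{-\lambda_0t}\hat\varphi .
\]
The estimate \eqref{e.ground} holds for all $t>0$, all $x\in E$ and almost all $y$. Moreover, for some $\omega>0$ and all $t\ge1$,
\begin{equation}\label{e.iu}
\Big|\frac{e^{\lambda_0t}k(t,x,y)}{\varphi(x)\hat\varphi(y)}-1\Big|\lesssim e^{-\omega t}.
\end{equation}
\end{thm}
\begin{proof}
Since $q_1\asymp1$, we have $k(1,x,y)\asymp h_1(x)\hat h_1(y)$, and $\int h_1\hat h_1\asymp1$. By Birkhoff's theorem \cite{Bir}, $K_1$ is a strict contraction, in Hilbert's projective metric, of the cone of functions comparable to $h_1$. So it has a unique fixed ray, spanned by some $\varphi\asymp h_1$, and the eigenvalue is $\asymp1$.

Each $K_t$ commutes with $K_1$. It also preserves the cone, since $K_th_1\asymp K_1K_t1$. Thus $K_t\varphi=c(t)\varphi$, with $c\le1$ multiplicative, so $c(t)=e^{-\lambda_0t}$.

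The Markov kernels $\tilde k(t,x,y)=e^{\lambda_0t}k(t,x,y)\varphi(y)/\varphi(x)$ satisfy $\tilde k(1,x,y)\asymp\varphi(y)\hat h_1(y)$. By Doeblin's theorem, they have a unique invariant density, which we write as $\varphi\hat\varphi$. It is comparable to $\varphi\hat h_1$, and the convergence to it is uniform and exponentially fast in total variation. Applying $\tilde k(1,\cdot,\cdot)$ once more gives \eqref{e.iu}, and also $\tilde k(t,x,\cdot)\asymp\varphi\hat\varphi$ for $t\ge1$. This is \eqref{e.ground} for $t\ge1$. For $t\le1$, use Theorem~\ref{t.main} and Lemma~\ref{l.inv}.
\end{proof}

\subsection{The half-space}
Let $D=\HH=\{x_d>0\}$, so that $\beta(D)=\alpha/2$. Suppose that $V\ne0$ is invariant under horizontal translations and that $V(cx,cA)=c^{-\alpha}V(x,A)$ for $c>0$. Let $G$ be the Green operator of $Y$ in $\HH$. By scaling,
\[
Gx_d^{a-\alpha}=g(a)\,x_d^a,\qquad Vx_d^a=v(a)\,x_d^{a-\alpha}.
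\]
Put $m=gv$. Thus $m(a)$ is the $a$-th moment of the height at the first reflection, for a start at height $1$.

The Green function of the half-line satisfies $G(1,u)\asymp u^{\alpha/2}\wedge u^{\alpha/2-1}$ away from $u=1$. So $g$ is finite exactly on $(\alpha/2-1,\alpha/2)$ and tends to infinity at both ends. By Hypothesis~\ref{hyp}(ii), $v$ is finite and positive on $(\eta-1,\alpha-\eta)$, which contains the closure of that interval. The function $m$ is strictly convex, and $m(0)\le G\kappa=1$. Therefore the equation $m(a)=1$ has two roots, counted with multiplicity:
\[
\alpha/2-1<\theta_-\le0\le\theta_+<\alpha/2 .
\]

\begin{thm}\label{t.half}
For the minimal process, all $t>0$, all $x\in\HH$ and almost all $y\in\HH$,
\[
k(t,x,y)\asymp\Big(1\wedge\frac{x_d}{t^{1/\alpha}}\Big)^{\theta_+}\Big(1\wedge\frac{y_d}{t^{1/\alpha}}\Big)^{\alpha-1-\theta_-}q_t(x,y).
\]
\end{thm}
\begin{proof}
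Let $F=x_d^{\theta_+}$. Then $F=GVF$, and so $F=P^D_tF+\int_0^tP^D_sVF\,ds$. Iterating, we get
\[
F(x)=\sum_{j<n}K_t^{(j)}F(x)+F(x)\,\tilde\Pb^x(T_n\le t).
\]
Under $\tilde\Pb^x$, the sequence $(T_j,Z_j)$ is the Markov renewal process whose step from $x$ has the law
\[
F(x)^{-1}\int_{\HH}p_D(s,x,u)V(u,dz)\,du\;F(z)\,ds .
\]

Let $H_j$ be the height of $Z_j$. By scaling, the pairs $\big((T_{j+1}-T_j)/H_j^\alpha,\ \log(H_{j+1}/H_j)\big)$ are independent and identically distributed. The second coordinate has mean $m'(\theta_+)\ge0$. Hence $H_j\ge H_0$ infinitely often, and $T_n\to\infty$. Thus $K_tF=F$.

The transpose of \eqref{e.series} is the same series with $V$ replaced by its transpose $V^*$. The substitution $u\mapsto1/u$ in the height ratio shows that $g(a)=g(\alpha-1-a)$ and $V^*y_d^a=v(\alpha-1-a)\,y_d^{a-\alpha}$. So for $V^*$ the function $m$ is replaced by $m(\alpha-1-\cdot)$, whose larger root is $\alpha-1-\theta_-$. The argument above did not use the bound on the mass of $V$. It therefore shows that $y_d^{\alpha-1-\theta_-}$ is an invariant density.

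Finally, $\av{x_d^a}{x,r}\asymp(x_d\vee r)^a$ for $a>-1$. We apply Lemma~\ref{l.inv} and Theorem~\ref{t.main}.
\end{proof}

\begin{example}\label{ex.mirror}
Let $b>0$, and reflect $z\notin\HH$ to $(z',-bz_d)$. Then $q_t=p$. The overshoot from height $1$ has density $\pi^{-1}\sin(\pi\alpha/2)\,u^{-\alpha/2}/(1+u)$, so
\[
m(a)=b^a\,\frac{\sin(\pi\alpha/2)}{\sin(\pi(\alpha/2-a))}.
\]
If $\log b<-\pi\cot(\pi\alpha/2)$, then $\theta_-=0<\theta_+$, so the lifetime is finite and the exponent in $y$ is $\alpha-1$. For $\alpha<1$, the heat kernel then vanishes at the boundary in $x$ and blows up in $y$, although $\gamma\asymp\nu$.
\end{example}

\section{The conservative semigroup}\label{s.fel}
The minimal process may have finite lifetime even if no mass is lost at reflections. We now construct a conservative realization. No continuity of $V$ is needed.

\begin{thm}\label{t.feller}
Let $D$ be bounded, assume Hypothesis~\ref{hyp}, and let $V(\cdot,D)=\kappa$. There is a conservative Feller process $X$ on $\overline D$ which is a reflected process, and for which
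\[
F(X_t)-\int_0^t\cL F(X_s)\,ds
\]
is a martingale for every $F\in C^2_b(\R^d)$. It has a unique stationary density $\hat\varphi$, and for all $t>0$,
\[
k(t,x,y)\asymp\frac{\hat\varphi(y)}{\av{\hat\varphi}{y,r}}\,q_{t\wedge1}(x,y),\qquad r=(t\wedge1)^{1/\alpha}.
\]
\end{thm}
\begin{proof}
\emph{Step 1: conservative approximations.} Fix a small $c>0$ and a large $L$. Let $U(x,\cdot)$ be the uniform distribution on
\[
\{z\in D\cap B(x,L\delta(x)):\delta(z)\ge cL\delta(x)\}.
\]
For $n\ge L$, put $V_n(x,\cdot)=V(x,\cdot)$ if $\delta(x)>1/n$, and $V_n(x,\cdot)=\frac12V(x,\cdot)+\frac12\kappa(x)U(x,\cdot)$ otherwise. Since $\kappa U\le C_L\nu$, the kernels $V_n$ satisfy Hypothesis~\ref{hyp} uniformly in $n$. Let $\cL_n$, $X^n$ and $K^n$ be the corresponding operators, minimal processes and semigroups.

Let $\tilde\delta\asymp\delta$ be the regularized distance, and put $F=\log(C/\tilde\delta)\ge0$. Then $|\nabla^jF|\lesssim\delta^{-j}$ for $j=1,2$, and $|F(z)-F(x)|\lesssim1+|\log(\delta(z)/\delta(x))|$. Argue as in Lemma~\ref{l.gen}, using \eqref{e.q3} and \eqref{e.w} with a slightly larger exponent to absorb the logarithm. This shows that $\nu$ and $V$ contribute at most $C\delta^{-\alpha}$ to $\cL_nF$, with $C$ independent of $L$. On $\{\delta\le1/n\}$, the kernel $U$ contributes at most $\frac12\kappa\,(C-\log L)$.

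For large $L$ we thus have $\cL_nF\le0$ on $\{\delta\le1/n\}$, and $\cL_nF\le Cn^\alpha$ elsewhere. By Dynkin's formula, the probability that $X^n$ reaches $\{\delta<\eps\}$ by a given time tends to $0$ as $\eps\to0$. Outside that set the rate of reflections is bounded. So $X^n$ is conservative.

\emph{Step 2: compactness.} Let $\omega(r,s)$ be the supremum, over $n$ and $|x-x'|\le r$, of the total variation distance between $K^n_s(x,\cdot)$ and $K^n_s(x',\cdot)$. By \eqref{e.bhi}, two copies of $X^n$ started from $x$ and $x'$ can be coupled to coincide at time $r^\alpha$ with probability at least $c_1>0$. By \eqref{e.L4}, they are then at distance at most $3Mr$, except with probability $CM^{\eta-\alpha}$. Hence
\[
\omega(r,s)\le(1-c_1)\,\omega(3Mr,s-r^\alpha)+CM^{\eta-\alpha}.
\]
Since $\omega$ decreases in $s$, the number $\omega_0=\sup_{s>0}\omega(0+,s)$ satisfies $c_1\omega_0\le CM^{\eta-\alpha}$ for every $M$. So $\omega_0=0$.

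Thus, for $f\in C(\overline D)$ and $s>0$, the functions $K^n_sf$ extend to an equicontinuous family on $\overline D$. By \eqref{e.L4}, $K^n_sf\to f$ as $s\to0$, uniformly in $x$ and $n$. By the Arzel\`a--Ascoli theorem, a subsequence of $K^n$ converges strongly, locally uniformly in time, to a conservative Feller semigroup $K$ on $C(\overline D)$.

\emph{Step 3: the limit.} Proposition~\ref{p.occ}(b) gives, for bounded $g\ge0$ and uniformly in $n$,
\[
\int_0^tK^n_sg\,ds\le C_t\big(\eps^{1-\beta/\alpha}\|g\|_\infty+\eps^{-(d+\beta)/\alpha}\|g\|_{L^1(D)}\big).
\]
This passes to $K$ for continuous $g$, and then for Borel $g$ by regularity of measures. It gives (R1). By approximation in $L^1$, it also gives $\int_0^tK^n_sg\,ds\to\int_0^tK_sg\,ds$ for bounded Borel $g$. Property (R2) passes to the limit, because $V_n=V$ on $\{\delta>1/n\}$.

Let $F\in C^2_b(\R^d)$. Then $|\cL_nF|\le C_Fw_1$ by Lemma~\ref{l.gen}, and Dynkin's formula gives
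\[
K^n_tF-F=\int_0^tK_s^n\cL_nF\,ds .
\]
By \eqref{e.L2} with a slightly larger $\eta$, the function $w_1$ is uniformly integrable for the occupation measures. Since $\cL_nF=\cL F$ on $\{\delta>1/n\}$, we obtain $K_tF-F=\int_0^tK_s\cL F\,ds$. This gives the martingale property, and hence (R3). The remaining assertions are Theorem~\ref{t.ground} with $\lambda_0=0$ and $\varphi=1$.
\end{proof}

\section{Sharpness of the geometric condition}\label{s.wedge}
Let $d\ge3$ and $1<\alpha<2$, and consider the wedge $D=\{x\in\R^d:x_2>c|x_1|\}$ with $c>0$. By Lemma~\ref{l.index}, $\beta(D)<1$ if the wedge is wide. The exponent of a planar sector tends to $\alpha$ as its opening tends to $0$ \cite{BSS}, so $\beta(D)>1$ if the wedge is narrow. In the first case, Theorem~\ref{t.main} applies to every return kernel $V\lesssim\nu$.

\begin{thm}\label{t.wedge}
If $\beta(D)>1$, there is a kernel $V\lesssim\nu$ of the form \eqref{e.mu} such that the minimal process is conservative and, for all $x\in D$ and $M>0$,
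\begin{equation}\label{e.escape}
\Pb^x\big(|X_t-x|\le Mt^{1/\alpha}\big)\to0\qquad\text{as }t\to\infty .
\end{equation}
In particular, no functions $a_t,b_t$ satisfy $k(t,x,y)\asymp a_t(x)b_t(y)p(t,x,y)$ uniformly in $t\ge1$.
\end{thm}
\begin{proof}
Write $\beta=\beta(D)$, and let $\varrho(z)=|(z_1,z_2)|$ be the distance to the edge. Fix $1<b<\beta$ and a small $a>0$. For $z\notin\partial D$ put
\[
g(z)=\delta(z)^{-a}\big(1+\varrho(z)\big)^{a+b}.
\]
Since $\delta\le\varrho$, we have $g\ge\delta^{-a}$ and $g\ge(1+\varrho)^b$.

\emph{Step 1: one exit.} We show that
\begin{equation}\label{e.one}
\E^x\tau_D^{b/\alpha}+\E^xg(Y_{\tau_D})\le C_0\,g(x),\qquad x\in D.
\end{equation}
By convexity and scaling, $S_t(x)\le S_t(C\varrho(x)e_2)\lesssim(\varrho(x)/t^{1/\alpha})^\beta$. This bounds the first term. Dynkin's formula for $Y$ and a bump function gives
\[
\Pb^x(|Y_{\tau_D}-x|>\ell)\lesssim\ell^{-\alpha}\E^x(\tau_D\wedge\ell^\alpha)\lesssim(\varrho(x)/\ell)^\beta .
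\]
So $\E^x\varrho(Y_{\tau_D})^{b'}\lesssim\varrho(x)^{b'}$ for $b'<\beta$.

The wedge is the intersection of two half-spaces, and $\delta(Y_{\tau_D})$ is at least the overshoot from one of them. By the overshoot law in Example~\ref{ex.mirror}, $\E^x\delta(Y_{\tau_D})^{-a'}\lesssim\delta(x)^{-a'}$ for $0<a'<1-\alpha/2$. For small $a$, H\"older's inequality now gives \eqref{e.one}.

\emph{Step 2: the reflection.} Fix $c_1\le1/2$ with $B(e_2,2c_1)\subset D$, and let $L$ be large. For $z\notin\overline D$, define a point $z^\circ\in\partial D$ and a length $H$ as follows.
\begin{itemize}
\item If $L\delta(z)\le1+\varrho(z)$, let $z^\circ$ be the point of $\overline D$ nearest to $z$, and let $H=L\delta(z)$.
\item Otherwise, let $z^\circ=(0,0,z_3,\dots,z_d)$ and $H=1+\varrho(z)/L$.
\end{itemize}
Let $\mu(z,\cdot)$ be the uniform distribution on $B(z^\circ+H(e_2+e_3),c_1H)$. For $y$ in this ball,
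\[
c_1H\le\delta(y)\le2H,\qquad y_3-z_3\ge H/2\ge\delta(y)/4 .
\]
With constants depending on $L$, we have $H\asymp\delta(z)$ and $|y-z|\lesssim\delta(z)$. Hence $\int\mu(z,dy)\,dz\lesssim dy$, and $V\lesssim\nu$ as in Example~\ref{ex.kernels}(a).

In the first case, $1+\varrho(y)\le C(1+\varrho(z))$, so $g(y)\le CL^{-a}g(z)$. In the second case, $g(y)\le CH^b\le C+CL^{-b}g(z)$. Here $C$ does not depend on $L$. By \eqref{e.one}, for large $L$ the positions $Z_j=X_{T_j}$ after the reflections satisfy
\[
\E\big[g(Z_{j+1})\mid Z_j\big]\le\tfrac12g(Z_j)+C .
\]
Therefore $\sup_j\E^xg(Z_j)<\infty$. By Fatou's lemma, $\limsup_j\delta(Z_j)>0$ almost surely. Hence $T_j\to\infty$, and the process is conservative.

\emph{Step 3: transport along the edge.} Since $b/\alpha<1$, subadditivity and \eqref{e.one} give $\E^xT_n^{b/\alpha}\le Cn$. So $n^{-\alpha/b}T_n$ is bounded in probability. By Jensen's inequality,
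\[
\frac1n\sum_{j\le n}\delta(Z_j)\ge\Big(\frac1n\sum_{j\le n}g(Z_j)\Big)^{-1/a},
\]
which is bounded away from $0$ in probability.

Take $1<b''<b$ and $n=\lceil t^{b''/\alpha}\rceil$. Then $T_n\le t$ with probability tending to $1$. On this event, the third coordinate of $X_t-x$ is at least
\[
\tilde Y_t+\frac14\sum_{j\le n}\delta(Z_j).
\]
Here $\tilde Y$ is the one-dimensional stable process obtained by pasting together the unreflected increments. The first term is of order $t^{1/\alpha}$, and the second is at least of order $t^{b''/\alpha}$. This proves \eqref{e.escape}.

Finally, suppose that a factorization holds. Put $r=t^{1/\alpha}$ and $x'=x+re_2$. Then $p(t,x,\cdot)\asymp p(t,x',\cdot)$. So the probability densities $k(t,x,\cdot)$ and $k(t,x',\cdot)$ are comparable. Hence
\[
K_t\big(x,B(x',r)\big)\gtrsim K_t\big(x',B(x',r)\big)\ge P^D_t\one_{B(x',r)}(x')\gtrsim1,
\]
which contradicts \eqref{e.escape}.
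\end{proof}

\begin{rem}
We end with the limits of the results and some open problems.
\begin{enumerate}[(i)]
\item The obstruction also occurs in bounded sets. Restrict dilated copies of the kernel in Theorem~\ref{t.wedge} to a triangular prism sharing an edge with the wedge. They satisfy $V\le C\nu$ with one constant $C$, but by \eqref{e.escape} they do not satisfy \eqref{e.bhi} with one constant. The critical case $\beta(D)=1$ is left open.
\item The bound on $\eta$ excludes strongly singular kernels, such as that of the trace of $Y$ on $D$, which is covered in the symmetric theory \cite{CKSV1}. It also excludes kernels that return a fixed fraction of the mass to a compact set, as in \cite{BK}.
\item We do not claim that the process in Theorem~\ref{t.feller} is unique for merely measurable $V$. Theorems~\ref{t.main} and \ref{t.ground} hold for every process in Definition~\ref{d.ref}.
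\end{enumerate}
\end{rem}

\end{document}
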